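\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qq}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ch}{ch}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cExt}{\mathcal{E}\mathit{xt}}

\begin{document}

\title{Vector bundles on rigid varieties and the resolution property}
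\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary non-archimedean field, we construct smooth proper rigid
analytic varieties of every dimension at least three on which some coherent
sheaf is not a quotient of a vector bundle. The construction combines line
bundles on the Picard variety of an abeloid threefold with known results on
semistable sheaves on its reduction. We also show that no such example exists
in dimension two.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field complete for a nontrivial non-archimedean absolute value,
with valuation ring $\cO_K$, maximal ideal $\fm$ and residue field $k$. The
characteristics of $K$ and $k$ are arbitrary, and the valuation need not be
discrete. A rigid space $X$ over $K$ has the \emph{resolution property} if every
coherent sheaf on $X$ is a quotient of a vector bundle. For smooth proper $X$
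this says that every coherent sheaf has a finite resolution by vector bundles.
Our aim is to decide in which dimensions this is always true.

Separated regular noetherian schemes have the resolution property
(see~\cite{Totaro} for a survey), so by GAGA the problem concerns only
non-algebraic spaces. In complex geometry, Schuster~\cite{Schuster} proved the
resolution property for compact surfaces, and Voisin~\cite{Voisin} disproved it
for very general tori of dimension at least three. Her proof depends on
Hermite--Einstein metrics, which are not available over $K$. We show that the
dividing line is nevertheless the same in rigid geometry. We know of no earlier
example of a smooth proper rigid space without the resolution property.

Let $\cA$ be a formal abelian scheme over $\cO_K$, with special fiber $\cA_0$
and generic fiber $A$. The generic fiber of the dual $\widehat{\cA}$ is the
Picard variety of the abeloid variety $A$. We write $\NS(\cA)$ for the image of
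$\Pic(\cA)$ in the geometric N\'eron--Severi group of $\cA_0$.

\begin{thm}[Main Theorem]
\label{main}
Suppose that $\cA$ has relative dimension $3$ and that
\[
  \NS(\cA)=\NS(\widehat{\cA})=0.
\]
Then every reflexive coherent sheaf on $A$ is locally free, and the ideal sheaf
of a point of $A$ is never a quotient of a vector bundle. Such an $\cA$ exists
over every $K$.
\end{thm}

\begin{rmk}
\leavevmode
\begin{enumerate}
\item The resolution property passes to closed subspaces, so
  $A\times\mathbb{P}^{d-3}$ is a counterexample of any given dimension $d\geq3$.
  It has a smooth formal model with projective special fiber.
\item If $K$ is discretely valued, then $\cA$ is a separated regular noetherian
  formal scheme without the resolution property.
\item The plan of showing that Chern classes vanish and then using the equality
  case of Bogomolov's inequality is Voisin's. We carry it out on the special
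  fiber, which we reach by Li's version of Langton's theorem~\cite{Li}. The
  vanishing of Chern classes comes from line bundles on the Picard variety
  instead of Hodge theory, which is why all characteristics are allowed.
\item If $k$ contains $\overline{\mathbb{F}}_p$, the counterexamples contain a
  dense \emph{open} subset of a Serre--Tate deformation space
  (Example~\ref{ST}). This cannot happen for complex tori, among which abelian
  varieties are dense.
\end{enumerate}
\end{rmk}

In lower dimensions we have the following counterpart of Schuster's theorem.

\begin{thm}
\label{surfaces}
Every smooth proper rigid space of dimension at most $2$ over $K$ has the
resolution property.
\end{thm}

Thus all smooth proper rigid spaces of dimension $d$ over $K$ have the
resolution property if and only if $d\leq2$. Some non-algebraic abeloid
threefolds do have it (Example~\ref{product}), and this leads to the following.

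\begin{qq}
Is a geometrically simple abeloid threefold with the resolution property
necessarily an abelian variety?
\end{qq}

\section{Preliminaries}

Here we state the two results on semistable sheaves that we need, and prove a
lemma for passing from the special fiber to the generic fiber. Fix a nonzero
$\pi\in\fm$. Points of rigid spaces are classical points. A \emph{model} of a
coherent sheaf $F$ on the generic fiber of an admissible formal scheme is a
finitely presented $\cO_K$-flat sheaf $\cF$ with generic fiber $F$, and $\cF_0$
denotes $\cF\otimes_{\cO_K}k$.

\begin{thm}[{Li, \cite[Sections 4 and 5]{Li}}]
\label{Li}
Let $X$ be a connected smooth proper rigid space with a $K$-point. Let
$\mathcal{X}$ be a formal model of $X$, and let $H$ be an ample line bundle on
its special fiber.
\begin{enumerate}
\item The Hilbert polynomial $P_F(n)=\chi(\cF_0\otimes H^n)$ does not depend on
  the model $\cF$ of $F$, and is additive in short exact sequences.
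\item Every pure coherent sheaf on $X$ has a Harder--Narasimhan filtration for
  the resulting notion of Gieseker semistability.
\item Every Gieseker semistable sheaf on $X$ has a model $\cF$ such that $\cF_0$
  is Gieseker semistable.
\end{enumerate}
\end{thm}

\begin{thm}[Bogomolov, Simpson, Mehta--Ramanathan, Langer]
\label{flat}
Let $B$ be an abelian threefold over an algebraically closed field, with an
ample class $H$. Let $G$ be a slope semistable reflexive sheaf on $B$ such that
$c_1(G)$ is numerically trivial. Then $\ch_2(G)\cdot H\leq0$. If equality holds,
then $G$ is locally free and all its Chern classes are numerically trivial.
\end{thm}

In characteristic $0$ one reduces to the field $\mathbb{C}$, where the two
assertions are \cite[Theorem 7.3.1]{HL} and \cite[Theorem 2]{Simpson}. In
characteristic $p$, the sheaf $G$ is strongly semistable because $\Omega^1_B$ is
trivial \cite[Theorem 2.1]{MR}. The two assertions are then
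\cite[Theorem 3.2]{Langer04} and \cite[Theorem 4.1]{Langer11}.

\begin{lemm}
\label{dual}
Let $R$ be an admissible $\cO_K$-algebra and $M$ a finitely presented $R$-module
which is flat over $\cO_K$. Write $R_0$ and $M_0$ for their reductions modulo
$\fm$. Suppose that $\Ext^1_{R_0}(M_0,R_0)=0$ and that $M_0^\vee$ is free. Then
$\Ext^1_R(M,R)=0$, and $M^\vee$ is finite free with reduction $M_0^\vee$.
\end{lemm}

\begin{proof}
The ring $R$ is coherent \cite[Section 1]{BL}, and $\fm R$ lies in its Jacobson
radical. Recall also that an $\cO_K$-module is flat exactly when it is torsion
free. Choose an exact sequence $P_2\to P_1\to P_0\to M\to0$ with the $P_i$
finite free. By flatness it remains exact modulo $\fm$. Hence the dual complex
\[
  C^0\longrightarrow C^1\longrightarrow C^2,\qquad C^i=P_i^\vee,
\]
is exact at $C^1$ modulo $\fm$.

Let $D\subset Z\subset C^1$ be the coboundaries and the cocycles. Every $z\in Z$
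can be written as $z=b+aw$ with $b\in D$, $w\in C^1$ and $0\neq a\in\fm$. Since
$C^2$ is torsion free, $w$ lies in $Z$. So $Z/D=\fm(Z/D)$. The module $Z$ is
finitely generated by coherence, and Nakayama's lemma gives $Z=D$. This is the
first assertion.

Now $0\to M^\vee\to C^0\to C^1\to C^1/Z\to0$ is an exact sequence of torsion
free $\cO_K$-modules. It therefore remains exact modulo $\fm$, which shows that
$M^\vee\otimes k=M_0^\vee$. The module $M^\vee$ is finitely presented, so
lifting a basis of $M_0^\vee$ gives a surjection $R^r\to M^\vee$ with finitely
generated kernel. This kernel vanishes modulo $\fm$ because $M^\vee$ is flat
over $\cO_K$, so it is zero.
\end{proof}

\section{Proof of the Main Theorem}

For $n\geq1$ put $\cA_n=\cA\otimes\cO_K/\pi^n$. The duals $\widehat{\cA}_n$ and
the Poincar\'e bundles $\mathcal{P}_n$ exist without any projectivity assumption
and commute with base change \cite[Chapter I, Section 1]{FC}. In dimension three
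the Fourier--Mukai transform~\cite{Mukai} exchanges curve classes and divisor
classes. This lets the Picard variety control second Chern classes.

\begin{prop}
\label{chern}
Let $\cA$ be as in Theorem~\ref{main}, and let $\cF$ be a finitely presented
$\cO_K$-flat sheaf on $\cA$. Then $\ch_1(\cF_0)$ and $\ch_2(\cF_0)$ are
numerically trivial.
\end{prop}

\begin{proof}
The sheaf $\cF_n=\cF/\pi^n\cF$ is finitely presented and flat over
$\cO_K/\pi^n$, and $\cA_n$ is smooth over this ring. So $\cF_n$ is a perfect
complex. By flatness, its derived restrictions to $\cA_m$ for $0\leq m\leq n$
are the sheaves $\cF_m$. The complexes
\[
  \Phi(\cF_n)=R\mathrm{pr}_{2*}(\mathrm{pr}_1^*\cF_n\otimes\mathcal{P}_n)
\]
on $\widehat{\cA}_n$ are likewise perfect and compatible with derived
restriction \cite[Tag 0B91]{Stacks}. Taking determinants~\cite{KM}, we obtain a
line bundle on $\cA$ with reduction $\det\cF_0$, and a line bundle on
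$\widehat{\cA}$ with reduction $\det\Phi(\cF_0)$. By hypothesis both reductions
are algebraically equivalent to zero. Hence $\ch_1(\cF_0)$ and
$\ch_1(\Phi(\cF_0))$ vanish in geometric $\ell$-adic cohomology, where $\ell$ is
a prime invertible in $k$.

By Grothendieck--Riemann--Roch, $\ch(\Phi(\cF_0))$ is the image of $\ch(\cF_0)$
under the map
\[
  \xi\longmapsto
  \mathrm{pr}_{2*}\bigl(\mathrm{pr}_1^*\xi\cdot e^{c_1(\mathcal{P}_0)}\bigr).
\]
The cohomology of an abelian variety is the exterior algebra on $H^1$, and
$c_1(\mathcal{P}_0)$ is the tensor in $H^1\otimes H^1$ of a perfect duality. So
this map sends $H^j$ of $\cA_0$ isomorphically onto $H^{6-j}$ of
$\widehat{\cA}_0$ (cf.~\cite{Beauville}). In particular it sends $\ch_2(\cF_0)$
to $\ch_1(\Phi(\cF_0))=0$, and therefore $\ch_2(\cF_0)$ vanishes in cohomology.
\end{proof}

Next we set up the family in which the examples will be found.

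\begin{construction}
\label{family}
Let $k_0$ be a subfield of $k$ which is either $\mathbb{Q}$ or algebraic over
$\mathbb{F}_p$. Put $\Lambda=\mathbb{Q}$ in the first case and $\Lambda=W(k_0)$
in the second, so that $\cO_K$ is a $\Lambda$-algebra. Let $B$ be an abelian
threefold over $k_0$, ordinary in the second case. Assume that all geometric
homomorphisms between $B$ and $\widehat{B}$, in either direction, are defined
over $k_0$.

For instance, we may take for $k_0$ the prime field and $B=E^3$. Here $E$ is an
elliptic curve over $\mathbb{Q}$ without complex multiplication, or an ordinary
elliptic curve over $\mathbb{F}_p$.

The abelian variety $B$ has a universal formal deformation $\cB$ over
$S=\Lambda[[t_1,\dots,t_9]]$ \cite[Theorem 2.2.1]{Oort}. For $\tau\in\fm^9$, let
$\cA^\tau$ be the pullback of $\cB$ along the map $S\to\cO_K$ sending $t_i$ to
$\tau_i$.
\end{construction}

The reduction of a homomorphism $\cA^\tau\to\widehat{\cA^\tau}$ is an element of
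$\Hom(B,\widehat{B})$, and similarly in the other direction.

\begin{prop}
\label{locus}
Let $u$ be a nonzero element of $\Hom(B,\widehat{B})$ or of
$\Hom(\widehat{B},B)$. There is a series $f_u\in S$, with nonzero image in
$k_0[[t_1,\dots,t_9]]$, such that $f_u(\tau)=0$ whenever $u$ lifts to a
homomorphism between $\cA^\tau$ and its dual.
\end{prop}

\begin{proof}
Since $\widehat{\cB}$ is a universal deformation of $\widehat{B}$, it is enough
to treat $u\colon B\to\widehat{B}$. Let $\mathfrak{n}$ be the maximal ideal of
$S$. Over $S/\mathfrak{n}^n$, the functor of homomorphisms from $\cB$ to
$\widehat{\cB}$ is an algebraic space locally of finite presentation
\cite[Section 6]{Artin}, and it is unramified by the rigidity lemma. All its
points are rational over $k_0$. So it is a disjoint union of closed subschemes
of $\Spec S/\mathfrak{n}^n$, one for each element of $\Hom(B,\widehat{B})$. As
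$n$ varies, the components indexed by $u$ define an ideal $I_u\subset S$.

The map $S\to\cO_K/\pi^m$ given by $\tau$ factors through some
$S/\mathfrak{n}^n$, and $\Spec\cO_K/\pi^m$ has only one point. If $u$ lifts to
$\cA^\tau$, then $I_u$ maps to zero in $\cO_K/\pi^m$ for all $m$, hence to zero
in $\cO_K$. It remains to see that $I_u$ has nonzero image in
$k_0[[t_1,\dots,t_9]]$. In other words, $u$ must fail to lift to some
equicharacteristic deformation of $B$.

Suppose first that $k_0$ has characteristic $p$. For this step we may replace
$k_0$ by $\overline{\mathbb{F}}_p$. By Serre--Tate theory
\cite[Theorem 2.1]{Katz}, deformations of $B$ correspond to pairings
\[
  q\colon T_pB\otimes_{\mathbb{Z}_p}T_p\widehat{B}\longrightarrow
  \widehat{\mathbb{G}}_m
\]
on the \'etale Tate modules. The homomorphism $u$ lifts exactly when $q$ kills
the elements
\begin{equation}
\label{characters}
  \alpha\otimes\widehat{u}\beta-\beta\otimes u\alpha,
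  \qquad \alpha,\beta\in T_pB.
\end{equation}
As $B$ is ordinary and $u\neq0$, there is an $\alpha$ with $u\alpha\neq0$. If
$\beta$ is linearly independent of $\alpha$, then \eqref{characters} is nonzero.
The corresponding character of the formal torus is nontrivial over $k_0$, as
required.

Now suppose that $k_0=\mathbb{Q}$. A first order deformation of $B$ is given by
a class $\kappa$ in $H^1(B,T_B)=\Lie B\otimes\Lie\widehat{B}$. Up to sign, the
class $\kappa'$ of the dual deformation is the transpose of $\kappa$, because
the two Hodge filtrations annihilate each other. If $u$ lifts, then
$(du\otimes1)\kappa=(1\otimes d\widehat{u})\kappa'$ in
$H^1(B,u^*T_{\widehat{B}})$. For $\kappa=\alpha\otimes\gamma$ this reads
\[
  du(\alpha)\otimes\gamma=\pm\,\gamma\otimes d\widehat{u}(\alpha).
\]
Since $du\neq0$, we can choose $\alpha$ and $\gamma$ so that $du(\alpha)$ and
$\gamma$ are linearly independent, and then the equation fails.
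\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix an ample line bundle $H$ on $\cA_0$.

Step 1. Let $F\neq0$ be a torsion free Gieseker semistable sheaf on $A$. By
Theorem~\ref{Li}(3) it has a model $\cF$ such that $\cF_0$ is torsion free and
slope semistable. Put $G=\cF_0^{\vee\vee}$ and $Q=G/\cF_0$. The sheaf $G$ is
slope semistable and remains so over $\overline{k}$
\cite[Corollary 1.3.8 and Section 1.6]{HL}. The support of $Q$ has dimension at
most one. By Proposition~\ref{chern}, the class $c_1(G)$ is numerically trivial
and
\[
  \ch_2(G)\cdot H=\ch_2(Q)\cdot H.
\]
The right hand side is the degree of the effective $1$-cycle attached to $Q$,
while the left hand side is at most zero by Theorem~\ref{flat}. So both vanish.
It follows that $Q$ has finite length, and that $G$ is locally free with
numerically trivial Chern classes. Since $\cA_0$ is regular of dimension three,
we get
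\[
  \cF_0^\vee=G^\vee,\qquad
  \cExt^1(\cF_0,\cO_{\cA_0})=\cExt^2(Q,\cO_{\cA_0})=0.
\]
Apply Lemma~\ref{dual} on an affine cover of $\cA$ which trivializes $G$. We
find that $\cExt^1(F,\cO_A)=0$, and that $F^\vee$ is the generic fiber of a
vector bundle on $\cA$ with reduction $G^\vee$.

Step 2. Let $F$ be any torsion free coherent sheaf on $A$, with
Harder--Narasimhan filtration $0=F_0\subset F_1\subset\dots\subset F_s=F$. By
Step 1, the sequences
\[
  0\longrightarrow(F_i/F_{i-1})^\vee\longrightarrow F_i^\vee\longrightarrow
  F_{i-1}^\vee\longrightarrow0
\]
are exact and their left hand terms are locally free. Hence $F^\vee$ is locally
free. A reflexive sheaf $M$ is the dual of the torsion free sheaf $M^\vee$, so
$M$ is locally free.

Step 3. Suppose that a vector bundle $V$ surjects onto the ideal sheaf of a
point $x\in A$. The kernel $M$ of $V\to\cO_A$ is reflexive, being the kernel of
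a map of vector bundles on a smooth space. By Step 2 it is locally free. Then
\[
  0\longrightarrow M_x\longrightarrow V_x\longrightarrow\cO_{A,x}
\]
is a free resolution of length two of the residue field at $x$. This is
impossible, since $\cO_{A,x}$ is regular of dimension three.

Step 4. We finally prove existence, using Construction~\ref{family}. There are
countably many $u$ as in Proposition~\ref{locus}. Each $f_u$ has nonzero image
in $\cO_K[[t_1,\dots,t_9]]$, so its zero set in $\fm^9$ is closed and nowhere
dense. By Baire's theorem there is a $\tau\in\fm^9$ at which no $f_u$ vanishes.
Put $\cA=\cA^\tau$. For a line bundle $\mathcal{L}$ on $\cA$, the associated
homomorphism $\varphi_{\mathcal{L}}\colon\cA\to\widehat{\cA}$ then has zero
reduction. This means that $\mathcal{L}_0$ is algebraically equivalent to zero.
Thus $\NS(\cA)=0$, and in the same way $\NS(\widehat{\cA})=0$.
\end{proof}

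The failure of the resolution property is also visible in $K$-theory.

\begin{cor}
Let $A$ be as in Theorem~\ref{main}. In the Grothendieck group of coherent
sheaves on $A$, no nonzero multiple of the class of the origin lies in the
subgroup generated by vector bundles.
\end{cor}

\begin{proof}
By Steps 1 and 2, every vector bundle on $A$ is an iterated extension of bundles
admitting a model whose reduction has numerically trivial Chern classes. By
Riemann--Roch its Hilbert polynomial is a multiple of $n^3$. The structure sheaf
of the origin has Hilbert polynomial $1$. Now use Theorem~\ref{Li}(1).
\end{proof}

\section{Surfaces}

We turn to Theorem~\ref{surfaces}. The tool is Serre's construction of vector
bundles as extensions, which also underlies the results of \cite{Schuster},
\cite{SV} and \cite{Gross}. Its obstruction will be removed by adding points, as
in the Cayley--Bacharach condition.

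Proper rigid spaces of dimension at most one are projective. For reduced spaces
see~\cite{FM}. In general, an ample line bundle on the reduced subspace lifts,
because coherent $H^2$ vanishes. So we may assume that $X$ is a connected smooth
proper surface, and we put $\omega=\Omega^2_X$. Serre duality \cite{vdP,Beyer}
gives an isomorphism of finite dimensional $K$-vector spaces
\[
  \Ext^2(F,\omega)\cong H^0(X,F)^*,
\]
functorial in the coherent sheaf $F$.

If $F$ is torsion free, then $F^{\vee\vee}$ is a vector bundle and
$F^{\vee\vee}/F$ has finite length.

\begin{lemm}
\label{Serre}
Let $F$ be a torsion free coherent sheaf on $X$, and put $V=F^{\vee\vee}$ and
$Q=V/F$. Suppose that the image $W$ of $H^0(X,V)$ in $H^0(X,Q)$ contains no
nonzero section supported at a single point. Then $F$ is a quotient of a vector
bundle.
\end{lemm}

\begin{proof}
We have $\cExt^i(Q,\omega)=0$ for $i<2$ and
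$\cExt^1(F,\omega)=\cExt^2(Q,\omega)$. Therefore
\[
  H^0(X,\cExt^1(F,\omega))=\Ext^2(Q,\omega)=H^0(X,Q)^*.
\]
By functoriality in $Q$, these identifications are linear over the Artinian ring
$R=H^0(X,\cO_X/\Ann Q)$. The exact sequence
\[
  \Ext^1(F,\omega)\longrightarrow\Ext^2(Q,\omega)\longrightarrow\Ext^2(V,\omega)
\]
shows that the image of $\Ext^1(F,\omega)$ in $H^0(X,Q)^*$ is $W^\perp$. The
annihilator of $R\cdot W^\perp$ is an $R$-submodule of $H^0(X,Q)$ contained in
$W$. A nonzero $R$-submodule contains a nonzero section supported at one point,
so this annihilator is zero. Hence global extension classes $e_1,\dots,e_m$
generate the sheaf $\cExt^1(F,\omega)$.

Let $0\to\omega^{\oplus m}\to E\to F\to0$ be the extension with class
$(e_1,\dots,e_m)$. The connecting map $\cO_X^{\oplus m}\to\cExt^1(F,\omega)$ is
surjective, so $\cExt^1(E,\omega)=0$. Since $E$ is torsion free, its stalks have
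projective dimension at most one. They are therefore free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surfaces}]
First let $F$ be torsion free, and put $V=F^{\vee\vee}$. The space $H^0(X,V)$ is
finite dimensional, and a section of $V$ vanishing at all but finitely many
points is zero. So we can choose pairwise disjoint finite sets $Z_1,\dots,Z_4$,
all disjoint from the support of $V/F$, such that a section vanishing on any one
$Z_i$ is zero. Let $F'\subset F$ be the subsheaf of sections vanishing on
$Z_1\cup Z_2$, and define $F''$ in the same way using $Z_3\cup Z_4$. Both have
double dual $V$.

If the image in $V/F'$ of a section of $V$ is supported at one point, then that
section vanishes on $Z_1$ or on $Z_2$, and so it is zero. Thus
Lemma~\ref{Serre} applies to $F'$, and likewise to $F''$. Since $F'+F''=F$, the
sheaf $F$ is a quotient of a vector bundle.

It remains to show that any coherent sheaf $F$ is a quotient of a torsion free
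one. Let $T\subset F$ be the torsion subsheaf and $J$ its annihilator. Applying
the Artin--Rees lemma on a finite affinoid cover, we find $n$ with
$J^nF\cap T=0$. Then $J^nF$ is torsion free, and $F/J^nF$ is a coherent sheaf on
the closed subspace $C$ defined by $J^n$.

The space $C$ is proper of dimension at most one, hence projective. So $F/J^nF$
is a quotient of $(L^{-1})^{\oplus m}$ for some $m$ and some very ample line
bundle $L$ on $C$. As $K$ is infinite, $L$ has a section which vanishes at no
associated point of $C$. This section identifies $L^{-1}$ with an ideal of
$\cO_C$. Let $I\subset\cO_X$ be the preimage of that ideal. We obtain a
surjection $I^{\oplus m}\to F/J^nF$. The fiber product
\[
  F\times_{F/J^nF}I^{\oplus m}
\]
surjects onto $F$. It is an extension of $I^{\oplus m}$ by $J^nF$, so it is
torsion free.
\end{proof}

\section{Examples}

\begin{example}
\label{ST}
Suppose that $k$ contains $\overline{\mathbb{F}}_p$, and let $B$ be any ordinary
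abelian threefold over $k_0=\overline{\mathbb{F}}_p$. After choosing bases of
$T_pB$ and $T_p\widehat{B}$, the lifts in Construction~\ref{family} are indexed
by their Serre--Tate parameters $q=(q_{ij})\in(1+\fm)^9$. We write $A^q$ for the
generic fiber. The openness argument below is in the spirit of Maulik and
Poonen~\cite{MP}.

\begin{prop}
If the nine elements $q_{ij}$ are linearly independent in the
$\mathbb{Z}_p$-module $1+\fm$, then $A^q$ does not have the resolution property.
The set of such $q$ is open and dense in $(1+\fm)^9$.
\end{prop}

\begin{proof}
If the $q_{ij}$ are independent, then $q$ kills no nonzero element of the form
\eqref{characters}. So no nonzero homomorphism between $B$ and $\widehat{B}$
lifts, and Theorem~\ref{main} applies as in Step 4 of its proof.

For $a\in\mathbb{Z}_p^9$ put $q^a=\prod q_{ij}^{a_{ij}}$, and let
$\Sigma=\mathbb{Z}_p^9\smallsetminus p\mathbb{Z}_p^9$. Independence means that
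the compact set $\{q^a: a\in\Sigma\}$ does not meet the closed set of $p$-power
roots of unity in $K$. These two sets are then at some distance $\epsilon>0$. If
$|q'_{ij}-q_{ij}|<\epsilon$ for all $i,j$, then $|(q')^a-q^a|<\epsilon$ for all
$a$. So the $q'_{ij}$ are independent too, which proves openness.

For density, note that each subgroup $1+\pi^n\cO_K$ has infinite rank over
$\mathbb{Z}_p$. In characteristic $0$ this follows by taking logarithms, since
$K$ has infinite degree over $\mathbb{Q}_p$. In characteristic $p$ the subgroup
contains $1+t\mathbb{F}_p[[t]]$ with $t=\pi^n$. We can therefore make the
entries of any $q$ independent by multiplying them, one at a time, by elements
of $1+\pi^n\cO_K$.
\end{proof}
\end{example}

The next example shows that the resolution property cannot be restored by
blowing up or by passing to a cover.

\begin{example}
Let $A$ be as in Theorem~\ref{main}, and let $Y$ be a smooth proper threefold.
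Suppose given a proper rigid space $Z$ with maps $f\colon Z\to A$ and
$g\colon Z\to Y$, and a point $a\in f(Z)$. Assume that $f$ is finite \'etale
over a neighborhood of $a$, and that $g$ is \'etale along $f^{-1}(a)$. Then $Y$
does not have the resolution property.

Indeed, choose $z\in f^{-1}(a)$, and suppose that a vector bundle on $Y$
surjects onto the ideal sheaf of $g(z)$. As in Step 3 above, the kernel $M$ is
reflexive and not free at $g(z)$. The coherent sheaf $f_*g^*M$ is then reflexive
and not free at $a$. Its double dual contradicts Theorem~\ref{main}.

If $K$ has characteristic $0$, this applies to every connected smooth proper
threefold which surjects onto $A$. If $K$ has characteristic different from $2$,
it applies to the Kummer threefold obtained by blowing up the singular points of
$A/\{\pm1\}$, with $Z$ the blow-up of $A$ along $A[2]$.
\end{example}

\begin{example}
\label{product}
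Let $X$ be a smooth proper surface and $Y$ a projective variety. Then
$X\times Y$ has the resolution property. To see this, let $f$ be the projection
to $X$. For large $n$, a coherent sheaf $F$ is a quotient of
$(f^*f_*F(n))(-n)$, and $f_*F(n)$ is a quotient of a vector bundle by
Theorem~\ref{surfaces}. In particular, the product of a non-algebraic abeloid
surface with an elliptic curve has the resolution property. So the hypothesis of
Theorem~\ref{main} cannot be weakened to the non-algebraicity of $A$.
\end{example}

\end{document}
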